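# Generic Tensors Are Determined by Their Invariants at the Counting Bound

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove two results on the polynomial invariants of tensors with $\Delta\ge3$ indices, each taking $N$ values. They cover pure and mixed multipartite states under local unitaries, and symmetric tensors under the orthogonal group. We first prove that the invariants of one degree contain a transcendence basis once the graphs indexing them outnumber the parameters by a power of $\log N$.

We then prove that the whole field of invariants is generated in a degree which exceeds the parameter counting bound by at most a constant independent of $N$. In particular, the degree needed to determine a generic tensor up to the group action is $\bigl(\frac{2\Delta}{\Delta-2}+o(1)\bigr)\frac{\log N}{\log\log N}$.

## 1 Introduction

A Hermitian $N\times N$ matrix is determined up to conjugation by the traces of its first $N$ powers. No lower degree suffices, even for a generic matrix, because each degree brings only one new invariant. The invariants of a tensor with three or more indices are indexed by graphs, whose number grows factorially with the degree [4]. They outnumber the parameters already in degree of order $\log N/\log\log N$. Counting shows that this degree is necessary. It does not show that the invariants are independent, or that they single out one orbit.

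Finding the degree which suffices is a basic problem in the classification of multipartite entanglement [9, 15]. There the degree counts the copies of a state on which invariant measurements must act [23]. The same degree governs the sample complexity of orbit recovery at high noise, and the authors of [3] call for degree bounds adapted to generic recovery.

The known bounds which separate all orbits are very large [27]. For generic orbits one usually diagonalizes a covariant matrix, as is done for states in [1] and for forms of even degree in [7, 14]. This involves a characteristic polynomial, hence a degree at least linear in $N$. Klep and Špenko [21] showed that words of length $O(\log N)$ in generic matrices span the matrix algebra, and the corresponding counting threshold for matrix models is discussed in [10]. Traces of words in a fixed number of covariant matrices cannot go below order $\log N$, since there are only exponentially many words. To our knowledge no bound $o(\log N)$ was known for any of the actions considered here.

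In this paper we show that the counting bound is attained up to an additive constant. The proof has two steps. We first evaluate the Jacobian of the invariants of expander graphs at a complex Gaussian tensor, and show by a high moment computation that its rank is maximal. We then show that four more degrees remove the remaining finite ambiguity.

Several ingredients come from earlier work. Gaussian moments of graph invariants are computed by counting faces, as in [17]. The near orthogonality of such invariants is studied in [22], and the Jacobian criterion is used for orbit recovery in [3]. Our ordering argument is a combinatorial version of the one behind operator Khintchine inequalities [8]. The estimate on symmetries of random graphs follows the approach of [24]. Closing a family of functions under Lie derivatives is a standard device in observability theory [18].

Section 2 states the two theorems. Section 3 constructs the graphs we need, section 4 proves the first theorem, and section 5 proves the second. We do not optimize the additive constant, we treat only equal local dimensions, and we give no efficient algorithm for recovering a tensor from its invariants.

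## 2 Notation and Main Theorems

We fix $D$ and consider three actions of a complex group $G$ on a space $V$. Each has a real form $V_{\mathbb R}$, acted on by a compact subgroup of $G$.

- **Pure states** ($D\ge3$, $\Delta=D$). The group $G=GL_N^D$ acts on pairs $x=(T,S)$, with $T\in(\mathbb C^N)^{\otimes D}$ and $S$ in the dual space. The real form is $S=\bar T$, with group $U(N)^D$.
- **Mixed states** ($D\ge2$, $\Delta=2D$). The group $G=GL_N^D$ acts by conjugation on $V=\mathrm{End}((\mathbb C^N)^{\otimes D})$. The real form consists of the Hermitian operators, with group $U(N)^D$.
- **Symmetric tensors** ($D\ge3$, $\Delta=D$). The group $G=O(N,\mathbb C)$ acts on $V=\mathrm{Sym}^D\mathbb C^N$. The real form consists of the real tensors, with group $O(N)$.

Throughout, $N$ is large. The letters $c,C$ denote positive constants which depend only on the case and on $D$, and may change from line to line.

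**Definition 1.** A **graph** consists of $n$ vertices, each carrying $\Delta$ half-edges, and a perfect matching of the half-edges into edges, subject to the following rules.

- For pure states, half of the vertices are white and half are black. The half-edges at a vertex have colors $1,\dots,D$. An edge joins a white and a black vertex by half-edges of the same color.
- For mixed states, each vertex has one outgoing and one incoming half-edge of each color. An edge joins an outgoing and an incoming half-edge of the same color.
- For symmetric tensors there is no restriction.

A **relabelling** is a permutation of the half-edges which maps vertices to vertices and preserves these decorations. Relabellings form a group $\Gamma_n$, whose orbits are the isomorphism classes of graphs.

We call $n$ *admissible* if graphs on $n$ vertices exist. Let $w_n$ be the number of graphs on a fixed vertex set, divided by $|\Gamma_n|$. In the three cases it equals
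$$(n/2)!^{\,D-2},\qquad n!^{\,D-1},\qquad \frac{(Dn-1)!!}{n!\,D!^{\,n}} .$$
For consecutive admissible $n<n'$ we have
$$w_{n'}/w_n\asymp n^{(\Delta-2)(n'-n)/2},\qquad \log w_n=\tfrac{\Delta-2}{2}\,n\log n+O(n). \tag{1}$$

The **invariant** $f_B$ of a graph $B$ is obtained by placing $x$ at every vertex, summing an index in $\{1,\dots,N\}$ over every edge, and multiplying by $N^{-\Delta n/4}$. For pure states we place $T$ at white vertices and $S$ at black ones. By the first fundamental theorem [13], the $f_B$ with $n$ vertices span the invariants of degree $n$. They factor over connected components.

Let $K_n$ be the field generated by the invariants of degree at most $n$. Let $d$ be the transcendence degree of $\mathbb C(V)^G$. It equals $\dim V$ minus the maximal dimension of an orbit [26], so $d\asymp N^\Delta$.

**Definition 2.** The **counting bound** $n_0$ is the least $n$ such that there are at least $d$ isomorphism classes of connected graphs with at most $n$ vertices.

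**Theorem 1 (Maximal Rank).** *There is a constant $C_0$ such that, if $n\le\log N$ is admissible and $w_n\ge N^\Delta(\log N)^{C_0}$, then the invariants of degree $n$ contain $d$ algebraically independent elements.*

**Theorem 2 (Main Theorem: Generation at the Counting Bound).** *The least $n_*$ with $K_{n_*}=\mathbb C(V)^G$ satisfies*
$$n_0\le n_*\le n_0+C,\qquad n_0=\Bigl(\frac{2\Delta}{\Delta-2}+o(1)\Bigr)\frac{\log N}{\log\log N}.$$
*If $n\ge n_0+C$, the invariants of degree at most $n$ determine almost every $x\in V_{\mathbb R}$, among all elements of $V_{\mathbb R}$, up to the compact group. If $n<n_0$, almost every $x\in V_{\mathbb R}$ shares these invariants with infinitely many inequivalent elements.*

For pure states, degree $2k$ corresponds to $k$ copies. Thus the number of copies whose local unitary invariants determine a generic $D$-partite pure state is within a constant of the least $k$ with $k!^{\,D-2}\ge N^D$. For mixed states the condition is $k!^{\,D-1}\ge N^{2D}$.

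## 3 Graphs

A *random graph* is uniform among the graphs on a fixed set of $n$ vertices, with $n$ large and admissible. We write $\partial S$ for the set of edges leaving a vertex set $S$.

### 3.1 Near symmetries

**Lemma 1.** *Fix $A\ge0$. The expected number of relabellings which move exactly $s$ vertices, and map all but at most $A$ edges of a random graph to edges, is at most $(\Delta n+1)^{3A}C^{s+1}n^{-s/4}$.*

**Proof:** A random graph contains $r$ prescribed edges with probability at most $(C/n)^r$. This follows from the product formula for random matchings and from $m!\ge(m/e)^m$.

Let $\gamma$ move $\tau$ half-edges, in $\nu$ cycles, and suppose that it maps all but at most $A$ edges to edges. At least $\tau/2$ edges contain a moved half-edge. They split into complete $\gamma$-orbits and at most $A$ runs $e,\gamma e,\dots,\gamma^je$. The runs can be chosen in at most $(\Delta n+1)^{3A}$ ways.

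A complete orbit either matches two cycles of equal length $\ell$, in one of $\ell$ ways, or matches a cycle antipodally to itself. There are at most $C^\nu\nu^{\nu/2}$ partial involutions of the cycles, and the product of the cycle lengths is at most $2^\tau$. Hence $\gamma$ has the stated property with probability at most
$$(\Delta n+1)^{3A}\,C^\tau\,\nu^{\nu/2}\,n^{-\tau/2}.$$

Suppose that the $s$ moved vertices form $a\le s/2$ cycles. Suppose also that $\gamma$ moves $\tau'$ half-edges at $s'$ further vertices, so $2s'\le\tau'\le\Delta s'$. There are at most $C^{s+s'}n^ss^{-a}\,n^{s'}/s'!$ such relabellings. We have $\tau=\Delta s+\tau'$ and $\nu\le\Delta a+\tau'/2$, whence $\nu^{\nu/2}\le C^{s+s'}s^{\Delta a/2}s'^{\,\tau'/4}$.

Apart from the factor $(\Delta n+1)^{3A}C^{s+s'}$, the contribution of these relabellings is therefore at most
$$n^{s-\Delta s/2}s^{(\Delta/2-1)a}\cdot\frac{n^{s'}}{s'!}\Bigl(\frac{\sqrt{s'}}{n}\Bigr)^{\tau'/2}\le n^{-s/4}\cdot\frac{s'^{\,s'/2}}{s'!}.$$
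We sum over $a,\tau',s'$. The series $\sum_{s'}C^{s'}s'^{\,s'/2}/s'!$ converges. ∎

### 3.2 Good graphs

We use two known facts. In the symmetric case our random graph is the configuration model. In the other two cases it is a random lift, either of two vertices joined by $D$ edges or of one vertex with $D$ loops.

- There is $h>0$ such that, with probability tending to one, $|\partial S|\ge h|S|$ for all $|S|\le n/2$. This is proved in [6] for random simple regular graphs of degree at least three. It is proved in [2] for random lifts of a connected graph with more edges than vertices; see also [12].
- The numbers of cycles of lengths $1,\dots,g_0$ converge to independent Poisson variables [5, 11, 16]. So, for fixed $g_0$, the probability of having no such cycle is bounded below.

Set $A=\lceil2\Delta+4\Delta^2/h\rceil$, $A'=12A+4$ and $g_0=\lceil(\Delta+1)(A'+4\Delta+4\Delta/h)\rceil$.

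**Definition 3.** A graph is **good** if

1. $|\partial S|\ge h|S|$ whenever $|S|\le n/2$;
2. every relabelling which maps all but at most $A$ edges to edges moves at most $A'$ vertices;
3. it has no cycle of length at most $g_0$.

**Lemma 2.** *There are at most $Cw_n$ isomorphism classes of graphs on $n$ vertices, and at least $cw_n$ of them are good. A good graph is simple and connected, and has at most $n^{2A'}$ automorphisms. In it, every nonempty proper vertex set satisfies $|\partial S|\ge\Delta$.*

**Proof:** By Burnside's lemma, the number of classes is $w_n$ times the expected number of automorphisms. This expectation is bounded, by Lemma 1 with no exceptional edges.

Summing Lemma 1 over $s>A'$ shows that property 2 holds with probability tending to one. So a random graph is good with probability at least $c$. Each class contains at most $|\Gamma_n|$ graphs, which gives the lower bound. The bound on automorphisms follows from property 2 and simplicity.

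Finally let $|S|\le n/2$. If $|S|\ge\Delta/h$ we use property 1. Otherwise $S$ induces a forest, and $|\partial S|\ge(\Delta-2)|S|+2\ge\Delta$. ∎

## 4 The Gaussian Jacobian

Let $n\le\log N$. Let $\mathcal B$ be a family of $M$ pairwise non-isomorphic good graphs on $n$ vertices, and put $L=M/N^\Delta$. We assume $1\le L\le N$.

We equip $V$ with the Hermitian product $\sum_a\bar\xi_a\xi'_a$, divided by $D!$ in the symmetric case. Let $x$ be the standard complex Gaussian vector of $V$. In particular, $T$ and $S$ are independent in the pure case. The covariance of $x$ with $\bar x$ is a product of Kronecker deltas, summed in the symmetric case over the $D!$ permutations of the indices. The covariance of $x$ with itself vanishes.

We study the Gram form of the Jacobian,
$$\mathcal G(\xi,\xi')=\sum_{B\in\mathcal B}\overline{df_B(\xi)}\;df_B(\xi').$$

### 4.1 The local part

We represent $\bar f_B$ by a mirror copy $\bar B$ of $B$. Then $\mathcal G$ is a sum over $B$ and over two marked vertices $u,v$ of $B$. The tensor $\xi'$ sits at $u$, and $\bar\xi$ sits at $\bar v$.

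The **local part** $\mathcal G_0$ is obtained by contracting, in every term, each vertex $w\notin\{u,v\}$ with $\bar w$. This means that we remove the two tensors and join each half-edge to its mirror image. Let $\mathfrak g$ be the Lie algebra of $G$.

**Lemma 3.** *If $\xi$ is orthogonal to $\mathfrak gx$, then $\mathcal G_0(\xi,\xi)\ge L\|\xi\|^2$.*

**Proof:** For an index position $\sigma$, set $Z^\sigma_{ij}=\sum_a\xi_{i,a}\bar x_{j,a}$. Here $i,j$ occupy the position $\sigma$, and $a$ runs over the other indices of the same tensor.

Writing out the action of $\mathfrak g$, orthogonality means that $Z^\sigma=(Z^{\sigma'})^t$ whenever the positions $\sigma,\sigma'$ can be joined by an edge. In particular, all the $Z^\sigma$ have the same trace $z$.

Each edge meeting neither $u$ nor $v$ yields a factor $N$. If $u\ne v$ are not adjacent, the term is $N^{-2\Delta}|z|^2$. If they are joined through the positions $\sigma,\sigma'$, it is
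$$N^{1-2\Delta}\sum_{i,j}Z^\sigma_{ij}\overline{Z^{\sigma'}_{ji}}=N^{1-2\Delta}\sum_{i,j}|Z^\sigma_{ij}|^2 .$$
Both are nonnegative. The terms with $u=v$ sum to at least $N^{-\Delta}\|\xi\|^2$ for each $B$. ∎

It remains to bound the Hermitian operator $\mathcal R=\mathcal G-\mathcal G_0$.

### 4.2 Pairings and faces

Fix an even $p\ge4$. For $B_1,\dots,B_p\in\mathcal B$, put $H=\bigsqcup B_i$ and $\bar H=\bigsqcup\bar B_i$. A **pairing** $\phi$ is a bijection from the half-edges of $H$ to those of $\bar H$ which maps vertices to vertices and preserves decorations.

Once half-edges are identified by $\phi$, the edges of $H$ and $\bar H$ form alternating cycles, the **faces**. Each face carries one free index [17]. With our normalization, the Wick weight of $\phi$ is therefore $N^{-t}$, where
$$t=\sum_{\text{faces}}(\ell-1)$$
and $2\ell$ is the number of edges of the face.

A **configuration** consists of the graphs $B_i$, marks $u_i,v_i\in B_i$, and a pairing with $\phi(u_i)=\bar v_{i+1}$ for all $i$ modulo $p$. An index $i$ is **local** if $\phi$ maps every half-edge of $B_i$ outside $u_i,v_i$ to its mirror image in $\bar B_i$.

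Summing over an orthonormal basis of $V$ contracts tensors exactly as the covariance does. Hence $\mathbb E\operatorname{tr}\mathcal G^p$ is the sum of $N^{-t}$ over all configurations. Replacing the $i$-th factor by $\mathcal G_0$ restricts this sum to the configurations in which $i$ is local. By inclusion and exclusion,
$$\mathbb E\operatorname{tr}\mathcal R^p=\sum_{\substack{\text{configurations}\\ \text{with no local index}}}N^{-t}. \tag{2}$$

An edge is **broken** if its face has $\ell\ge2$. Thus the unbroken edges of $H$ are those which $\phi$ maps to edges of $\bar H$. Let $b_i$ be the number of broken edges in $B_i\cup\bar B_i$. Then
$$\sum_ib_i\le4t. \tag{3}$$

### 4.3 The cost of an index

A vertex of $B_i\cup\bar B_i$ is **past**, **internal** or **future** according as its partner under $\phi$ has index less than, equal to or greater than $i$. For $1<i<p$, the vertex $u_i$ is future and $\bar v_i$ is past.

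A **strand** of index $i$ is a maximal arc of a face made of edges of $B_i\cup\bar B_i$. It is *closed* if it is a whole face. Otherwise it is *open*, and it ends at two non-internal vertices. An open strand is *crossing* if one end is past and the other is future.

A closed strand with $k$ edges costs $k-2$. An open strand with $k$ edges costs $k-1$, plus $1$ if it is crossing. Let $\kappa_i$ be the total cost of the strands of index $i$.

**Lemma 4.** *We have $\sum_i\kappa_i\le2t$. Moreover, if $1<i<p$, and $B_i$ has a past vertex or $\bar B_i$ has a future vertex, then $\kappa_i\ge\Delta$.*

**Proof:** A face which is a closed strand costs $2\ell-2$. Consider a face made of $r\ge2$ open strands. A strand of smallest index and a strand of largest index are both non-crossing. So the face costs at most $(2\ell-r)+(r-2)=2\ell-2$. This proves the first claim.

For the second, suppose first that there are internal vertices of index $i$. They form nonempty proper subsets of $B_i$ and of $\bar B_i$, with at least $2\Delta$ boundary edges in total. These are the end edges of the open strands with at least two edges. Each such strand has two end edges and costs at least $1$, so $\kappa_i\ge\Delta$.

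If there are no internal vertices, one of the two graphs contains both past and future vertices. It has at least $\Delta$ edges between them, and each is a crossing strand. ∎

**Lemma 5.** *If $1<i<p$, the index $i$ is not local, and more than $n/2$ vertices of $B_i$ are internal, then $\kappa_i\ge2\Delta+1$.*

**Proof:** We drop the index $i$ and assume $\kappa\le2\Delta$. A half-edge of $B$ is *moved* unless $\phi$ maps it to its mirror image. Let $Y$ be the set of vertices with a moved half-edge, and let $\deg y$ be the number of moved half-edges at $y$. Then $\deg y\ge2$ on $Y$, and $\deg u=\deg v=\Delta$. If $\deg y<\Delta$, then $\phi(y)=\bar y$. Since the index is not local, $Y\ne\{u,v\}$.

*The set $Y$ is small.* Let $U$ be the set of non-internal vertices of $B$. As in Lemma 4, $|\partial U|\le2\kappa\le4\Delta$, so $|U|\le4\Delta/h$.

A broken edge of $B$ with two internal ends is either an inner edge of an open strand, or lies on a closed strand with at least four edges. Hence there are at most $\kappa\le2\Delta$ such edges.

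Extend the restriction of $\phi$ to the internal vertices to a relabelling of $B$. It maps all but at most $A$ edges to edges, so it moves at most $A'$ vertices. Let $Y_0$ consist of these vertices, of $U$, and of the ends of the broken edges just counted. As $B$ is simple, a vertex at distance at least two from $Y_0$ has no moved half-edge. Thus $|Y|\le(\Delta+1)|Y_0|\le g_0$, and $Y$ induces a forest.

*A lower bound on $\kappa$.* Let $\mathcal F$ be the forest on $Y$ formed by the edges with two moved halves, and let $k$ be its number of components. Call an edge with exactly one moved half a *leg*. The number of legs is
$$\beta=\sum_{y\in Y}(\deg y-2)+2k .$$
The *double* of $\mathcal F$ consists of $\mathcal F$, its mirror image, and one edge for each leg $e$, made by joining $e$ and $\bar e$ at their unmoved halves.

A closed strand containing $j\ge1$ joined legs has at least $\max(4,2j)$ edges, so it costs at least $j$. An open strand is a sequence of edges of the double, with $m\ge0$ links between them at internal vertices. If it contains $j$ joined legs, it costs $j+m+\epsilon$, where $\epsilon=1$ if it is crossing and $\epsilon=0$ otherwise.

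Toss one fair coin, and accordingly declare all internal vertices of the double past, or all of them future. Either outcome gives a cut separating $u$ from $\bar v$. This cut has at least $\lambda$ edges, where $\lambda$ is the maximal number of edge-disjoint paths from $u$ to $\bar v$ in the double.

On average, a closed strand contributes $0$ edges to the cut. An open strand contributes $\epsilon$ if $m=0$, and $1$ if $m\ge1$. Therefore
$$\kappa\ge\beta+\lambda+\sum_{\text{open strands with }m\ge1}(m+\epsilon-1). \tag{4}$$

Since all degrees are at least $2$, every path in $\mathcal F$ can be continued until it reaches a leg. There are three cases.

- If $u=v$, then $\beta\ge\Delta$. Continuing the $\Delta$ half-edges at $u$ to legs and doubling gives $\lambda\ge\Delta$.
- If $u\ne v$ lie in one component, then $\beta\ge2\Delta-2$. Continuing the path from $u$ to $v$ at both ends and doubling gives a cycle through $u$ and $\bar v$, so $\lambda\ge2$.
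- If they lie in different components, then $\beta\ge2\Delta$.

In all cases $\beta+\lambda\ge2\Delta$. Since $\kappa\le2\Delta$, equality holds throughout. So every component contains $u$ or $v$, all other vertices have degree $2$, and the sum in (4) vanishes.

*Conclusion.* Some vertex $w\notin\{u,v\}$ is adjacent in $\mathcal F$ to $u$ or to $v$. As $\deg w=2<\Delta$, the pairing maps $w$ to $\bar w$ and exchanges its two moved half-edges.

Suppose that $w$ is adjacent to $u$. The strand leaving $u$ towards $w$ has a link at $w$. It then reaches either a vertex of degree $2$, which is internal, or $\bar v$. In the first case $m\ge2$. In the second $m=\epsilon=1$. Either way the sum in (4) is positive, a contradiction. If $w$ is adjacent to $v$, we argue in the same way with the strand leaving $\bar v$ towards $\bar w$. ∎

### 4.4 Proof of Theorem 1

The **pieces** of a configuration are the components of $H$ after the broken edges are deleted. Through $\phi$ they are also subgraphs of $\bar H$. A piece is *giant* if it has more than $n/2$ vertices. We draw an arrow $i\to j$ if a giant piece lies in $B_i$ and in $\bar B_j$. Each index has at most one incoming and at most one outgoing arrow.

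By expansion, the non-giant pieces cover at most $2b_i/h$ vertices of $B_i$, and likewise of $\bar B_i$. Call $i$ **exceptional** if $i\in\{1,p\}$ or $b_i\ge hn/4$. Every other index has both arrows. By (3), the number $z$ of exceptional indices is at most $2+16t/(hn)$.

Consider the cycles of arrows which contain no exceptional index. Let $r_1$ of them have length one, and let $r_2$ be longer. Then $r_1+2r_2\le p$.

Lemma 5 applies to each cycle of length one. The second part of Lemma 4 applies to the smallest and to the largest index of each longer cycle. Hence, for every term of (2),
$$t\ge t_0:=\Delta(r_1+r_2)+r_1/2. \tag{5}$$

**Lemma 6.** *The number of configurations with given $t,r_1,r_2$ is at most $M^{r_1+r_2+2}q^{t+p}$, where $q=(\Delta pn)^C$.*

**Proof:** We first choose the arrows and the numbers $b_i$, in at most $(p+1)^p2^{4t+p}$ ways.

Next we choose $B_i$ freely for each exceptional index, and for one index in each of the $r_1+r_2$ cycles. Since $M\le(\Delta n)^{\Delta n/2}$, the number of choices is at most
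$$M^{r_1+r_2+z}\le M^{r_1+r_2+2}(\Delta n)^{8\Delta t/h}.$$

Every remaining index is reached from one of these by following arrows. Suppose that $i\to j$ and that $B_i$ is known. The broken edges of $B_i$ determine its giant piece. The graph $\bar B_j$ is obtained from that piece by adding the missing vertices and at most $(1+2\Delta/h)b_j$ edges. So there are at most $(\Delta n)^{C(b_i+b_j)}$ possibilities for $B_j$. By (3), these choices total at most $(\Delta n)^{Ct}$.

Now pull back the edges of $\bar H$ by $\phi$. This gives a matching of the half-edges of $H$ which differs from that of $H$ in at most $2t$ edges. It can be chosen in at most $(\Delta pn)^{4t}$ ways. The pairing $\phi$ is an isomorphism from this graph to $\bar H$, and by Lemma 2 there are at most $p!\,n^{2A'p}$ of these. Finally, there are at most $n^p$ choices of marks. ∎

Take $p=2\lceil\log N\rceil$. Then $q\le(\log N)^C$, with $C$ independent of $M$. We sum (2) over $t\ge t_0$, using $q/N\le1/2$ and $t_0\le(\Delta+1)p$. Since $1\le L\le N$, we obtain
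$$\mathbb E\operatorname{tr}\mathcal R^p\le2M^2q^{(\Delta+2)p}\sum_{r_1+2r_2\le p}L^{r_1+r_2}N^{-r_1/2}\le2M^2(p+1)^2\bigl(q^{\Delta+2}\sqrt L\bigr)^p .$$
As $M\le N^{\Delta+1}$, the $p$-th root of the prefactor is bounded. Thus some $x$ satisfies
$$\|\mathcal R\|\le(\log N)^{C_1}\sqrt L,$$
for a constant $C_1$ independent of $M$.

Choose $M=\lceil N^\Delta(\log N)^{2C_1+1}\rceil$. With $C_0=2C_1+2$, Lemma 2 provides this many good graphs. Then $\|\mathcal R\|<L$ at $x$.

By Lemma 3, $\mathcal G$ is positive definite on the orthogonal complement of $\mathfrak gx$. The Jacobian of $(f_B)_{B\in\mathcal B}$ at $x$ therefore has rank at least $\dim V-\dim\mathfrak gx\ge d$. The Jacobian criterion concludes the proof. ∎

## 5 The Field of Invariants

We now fix $n$ as in Theorem 1 and set $K=K_{n+4}$. Note that $n\to\infty$ with $N$. Let $\mathcal A=K\cap\mathbb C[V]$, and write $x\sim x'$ if all elements of $\mathcal A$ agree at $x$ and $x'$. We will show that for generic $x$ the relation $x'\sim x$ forces $x'\in Gx$.

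### 5.1 Derivations

**Lemma 7.** *The derivation $\partial$ along an equivariant polynomial vector field of degree at most $5$ preserves $K$ and $\mathcal A$.*

**Proof:** It maps invariants of degree at most $n$ to invariants of degree at most $n+4$. Hence $\partial K_n\subset K$.

By Theorem 1, every $f\in K$ is algebraic over $K_n$. Let $P$ be its minimal polynomial. Differentiating $P(f)=0$ gives
$$\partial f=-P^\partial(f)/P'(f)\in K,$$
where $P^\partial$ is obtained by differentiating the coefficients of $P$. Finally, $\partial$ maps polynomials to polynomials. ∎

Although $K$ is generated in low degree, iterating such derivations puts invariants of arbitrarily high degree in $\mathcal A$.

### 5.2 Pure and mixed states

Fix a color $\alpha$. Let $\rho(x)$ be the $N\times N$ partial trace over all other colors, of $T\otimes S$ in the pure case and of $x$ in the mixed case.

For a matrix $X$, let $X\circ x$ denote left multiplication by $X$ on the $\alpha$-th tensor factor, of $T$ or of $x$ respectively. In the pure case this multiplies only $T$: as a point, $X\circ x=(XT,S)$, and as a tangent vector, $X\circ x=(XT,0)$. In both cases $\rho(X\circ x)=X\rho(x)$.

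**Lemma 8.** *The algebra $\mathcal A$ contains $\operatorname{tr}\rho^m$ for all $m\ge1$. If $x\sim x'$, then $\theta(\rho(x))\circ x\sim\theta(\rho(x'))\circ x'$ for every polynomial $\theta$.*

**Proof:** Let $\partial_m$ be the derivation along the vector field $\rho^m\circ x$. We have $\partial_m\rho=\rho^{m+1}$, and therefore
$$\partial_m(\rho^k\circ x)=(k+1)\rho^{m+k}\circ x,\qquad[\partial_m,\partial_k]=(k-m)\partial_{m+k}.$$
By Lemma 7, $\partial_0,\partial_1,\partial_2$ preserve $\mathcal A$. By taking brackets, so do all $\partial_m$. Applying them to $\operatorname{tr}\rho$ proves the first claim.

For $f\in\mathcal A$, let $f_{m_1\dots m_r}(x)$ be the $r$-th differential of $f$ at $x$, evaluated on $\rho^{m_1}\circ x,\dots,\rho^{m_r}\circ x$. Then
$$\partial_mf_{m_1\dots m_r}=f_{m\,m_1\dots m_r}+\sum_i(m_i+1)f_{m_1\dots(m_i+m)\dots m_r}.$$
By induction on $r$, all these polynomials lie in $\mathcal A$. By Taylor's formula, $f(\theta(\rho)\circ x)$ is a finite linear combination of them. ∎

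A **format** is a tuple $\mathbf N=(N_1,\dots,N_D)$ with entries at most $N$. It defines a coordinate subspace $V_{\mathbf N}\subset V$ and a subgroup $G_{\mathbf N}=\prod GL_{N_\alpha}$ of $G$. We only use formats whose entries differ by at most $3$ and are at least $N^\circ-3$, where $N^\circ$ is a large constant depending on $D$. Call an element of $G_{\mathbf N}$ *trivial* if it is a tuple of scalars acting as the identity on $V_{\mathbf N}$.

**Lemma 9.** *The stabilizer of a generic point of $V_{\mathbf N}$ consists of trivial elements.*

**Proof:** Let $N_-$ and $N_+$ be the smallest and largest entries of $\mathbf N$. For $g\in G_{\mathbf N}$, put
$$m(g)=\max_\alpha\min_{\mu\in\mathbb C}\operatorname{rank}(g_\alpha-\mu).$$
The elements with $m(g)=m\ge1$ form a set of dimension at most $D(2mN_++1)$.

Such an element acts on $T$, or on $x$ in the mixed case, as $g_\alpha\otimes g'$. Here $\alpha$ attains the maximum, and $g'$ has size at least $N_-^2$. Triangularizing $g'$ shows that the fixed space has codimension at least $mN_-^2$. For $N^\circ$ large this exceeds $D(2mN_++1)$.

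So a generic point is fixed only by tuples of scalars, and a tuple of scalars which fixes a generic point is trivial. ∎

**Lemma 10.** *For generic $x\in V$, every $x'\sim x$ lies in $Gx$.*

**Proof:** We prove the corresponding statement for $V_{\mathbf N}$ and $G_{\mathbf N}$ by induction. We pass from $(N^\circ,\dots,N^\circ)$ to $(N,\dots,N)$ by raising the entries in turn, one unit at a time.

*The first format.* Its ring of invariants is generated in a degree independent of $N$. The generators are thus restrictions of elements of $\mathcal A$.

A real point has minimal norm in its complex orbit. This follows from the Cauchy–Schwarz inequality for pure states, and from Schur's inequality on eigenvalues for mixed states. By the Kempf–Ness theorem [20], its orbit is closed.

Real points are Zariski dense, so by Lemma 9 some closed orbit has only trivial elements in its stabilizer. It is then stable for the group modulo trivial elements. Stable points form an open set, and the invariants separate a stable orbit from every other orbit [25]. This proves the statement for the first format.

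*The induction step.* Suppose that $N_\alpha$ has just been raised. Let $Z\subset V_{\mathbf N}$ be the set on which the $N_\alpha\times N_\alpha$ matrix $\rho$ is diagonal, with distinct nonzero eigenvalues. Then $G_{\mathbf N}Z$ is dense.

The set $Z$ is irreducible. In the mixed case it is open in a linear space. In the pure case it is an affine bundle over the choices of the eigenvalues and of $T$ with linearly independent slices in color $\alpha$.

For $J\subset\{1,\dots,N_\alpha\}$, let $x_J$ be obtained from $x$ by setting to zero all entries having an index of color $\alpha$ outside $J$. Let $J_a$ be the complement of $\{a\}$, for $a=1,2,3$. We use the three sets $J_a$ and their intersections.

For each of these sets, $x\mapsto x_J$ maps $Z$ onto the analogous set in the smaller format. This is clear in the mixed case. In the pure case it says that a biorthogonal system of slices can be extended. Since $Z$ is irreducible, for generic $x\in Z$ all these truncations are generic in their formats. It suffices to treat such an $x$.

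Let $x'\in V_{\mathbf N}$ satisfy $x'\sim x$. By Lemma 8, $\rho(x')$ has the same spectrum as $\rho(x)$. Acting by $G_{\mathbf N}$, we may assume $\rho(x')=\rho(x)$.

Choose $\theta$ equal to $1$ on the eigenvalues indexed by $J$, and to $0$ on the others. Then $\theta(\rho)\circ x$ has the same invariants as $x_J$, and likewise for $x'$. By Lemma 8, $x_J\sim x'_J$.

By induction, $x'_{J_a}=g^{(a)}x_{J_a}$ for some $g^{(a)}$ in the group of the smaller format. The factor of color $\alpha$ of $g^{(a)}$ commutes with the restriction of $\rho$, so it is diagonal. Hence $g^{(a)}$ maps $x_J$ to $x'_J$ for every $J\subset J_a$.

Apply Lemma 9 on $J_1\cap J_2\cap J_3$. After multiplication by trivial elements, the three $g^{(a)}$ agree there and in all other colors. Applying Lemma 9 on $J_a\cap J_b$ then shows that they agree on these sets as well.

They therefore define one element $g\in G_{\mathbf N}$. Each entry of $x$ has at most two indices of color $\alpha$, so it belongs to some $x_{J_a}$. Hence $x'=gx$. ∎

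### 5.3 Symmetric tensors

**Lemma 11.** *The statement of Lemma 10 also holds for symmetric tensors.*

**Proof:** We regard tensors as forms in $z\in\mathbb C^N$. If $D$ is odd, let $W=\mathbb C^N$, embedded in $V$ by $y\mapsto(y\cdot z)(z\cdot z)^{(D-1)/2}$. If $D$ is even, let $W$ be the space of symmetric matrices, embedded by $y\mapsto(z^tyz)(z\cdot z)^{(D-2)/2}$. We equip $W$ with the bilinear form $\langle y,y'\rangle=y\cdot y'$ or $\operatorname{tr}yy'$ respectively.

Write $V=W\oplus V'$, with $V'$ the orthogonal complement, and $x=(y,\omega)$. The space $V'$ contains all traceless tensors. Put $Q_{ij}=\sum_a\omega_{ia}\omega_{ja}$. Define a self-adjoint operator $\Lambda=\Lambda(\omega)$ on $W$ by $\Lambda y=Qy$ for odd $D$, and $\Lambda y=QyQ$ for even $D$.

*Genericity.* We claim that for generic $\omega$ and each $r\le D$, distinct multisets of $r$ eigenvalues of $\Lambda$ have distinct sums. The condition is Zariski open, so one example suffices.

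Split $\{1,2,4,\dots,2^{4D-1}\}\subset\mathbb Z/N$ into four sets of size $D$, and take all their translates $e$. Two translates share at most one point, and each point lies in $4D$ of them.

The form $\omega=\sum_ea_e\prod_{i\in e}z_i$ is traceless. Its matrix $Q$ is diagonal, with entries $\lambda_i$ proportional to $\sum_{e\ni i}a_e^2$. Any $4D$ of the $\lambda_i$ are linearly independent as functions of the $a_e^2$, because each of the corresponding points lies in a translate avoiding the others.

The eigenvalues of $\Lambda$ are the $\lambda_i$ for odd $D$, and the $\lambda_i\lambda_j$ with $i\le j$ for even $D$. An equality between two distinct sums is a nontrivial polynomial equation in at most $4D$ of the $\lambda_i$. It fails for generic $a_e$, which proves the claim.

For generic $x$, moreover, $y$ has a nonzero component on every eigenvector of $\Lambda$. Then no nonzero homogeneous polynomial of degree at most $D$ vanishes on the curve $s\mapsto e^{s\Lambda}y$. Indeed, distinct monomials in the eigenbasis restrict to distinct exponentials.

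*Separation.* The vector field $(\Lambda y,0)$ has degree at most $5$. Let $x'=(y',\omega')\sim x$, and put $\Lambda'=\Lambda(\omega')$. Lemma 7 and Taylor expansion in $s$ give
$$f(e^{s\Lambda}y,\omega)=f(e^{s\Lambda'}y',\omega')\qquad\text{for all }f\in\mathcal A. \tag{6}$$

Taking $f=\langle y,y\rangle$, we get $\langle y,\Lambda^jy\rangle=\langle y',\Lambda'^jy'\rangle$ for all $j$. The vectors $\Lambda^jy$ with $0\le j<\dim W$ form a basis of $W$. Comparing Gram matrices shows that $\Lambda^jy\mapsto\Lambda'^jy'$ defines an isometry $U$ of $W$, with $Uy=y'$ and $U\Lambda=\Lambda'U$.

By (6) and the property of the curve,
$$f(\,\cdot\,,\omega)=f(U\,\cdot\,,\omega')$$
for every $f\in\mathcal A$ which is homogeneous of degree at most $D$ in $y$.

If $D$ is odd, then $U\in G$. The choice $f=\omega(y)$ gives $\omega'=U\omega$, so $x'=Ux$.

If $D$ is even, the choice $f=\operatorname{tr}y^3$ shows that $U$ preserves the Jordan product. Every automorphism of the Jordan algebra of complex symmetric matrices has the form $y\mapsto gyg^t$ with $g\in O(N,\mathbb C)$ [19]. Now take for $f$ the contraction of $\omega$ with $y^{\otimes D/2}$, and evaluate it at the matrices $zz^t$. This gives $\omega'=g\omega$, so $x'=gx$. ∎

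### 5.4 Proof of Theorem 2

By Hilbert's basis theorem, finitely many elements of $\mathcal A$ define the relation $\sim$. By Lemmas 10 and 11, they separate orbits in general position. In characteristic zero, a finite set of rational invariants with this property generates the field of invariants [26, Lemma 2.1]. Hence $K_{n+4}=\mathbb C(V)^G$ for every $n$ as in Theorem 1.

By Lemma 2 and (1), for large admissible $n$ the number of connected graphs with at most $n$ vertices is of order $w_n$. Since $d\asymp N^\Delta$, this gives the asymptotic formula for $n_0$, and also $w_{n_0}\ge cN^\Delta$.

By (1), each increase of $n$ by two multiplies $w_n$ by at least $cn$. So Theorem 1 applies to $n=n_0+2j$ for a constant $j$, and $n_*\le n_0+C$. For $n<n_0$, the field $K_n$ has fewer than $d$ generators. Hence $n_*\ge n_0$.

It remains to treat the real forms. Let $n\ge n_*$. Each of finitely many generators of $\mathbb C[V]^G$ is a quotient of two polynomials in the invariants of degree at most $n$. The denominators are nonzero at almost every $x\in V_{\mathbb R}$. Any $x'\in V_{\mathbb R}$ which agrees with such an $x$ in degree at most $n$ therefore agrees with it in all degrees. Invariant polynomials separate the orbits of a compact group, so $x$ and $x'$ are equivalent.

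Now let $n<n_0$. On $V_{\mathbb R}$, complex conjugation permutes the invariants of the connected graphs with at most $n$ vertices. These invariants thus amount to fewer than $d$ real polynomials. At almost every point their common level set has dimension greater than $\dim V-d$, which bounds the dimension of every orbit. It therefore contains infinitely many orbits.

Both conclusions are unchanged by positive rescaling of $x$, so they also hold for almost every normalized state. ∎
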